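# Covariant Spin Field Correlators at Any Multiplicity and Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive one closed formula for the RNS correlators $\langle\psi\ldots\psi\,S\ldots S\rangle$ with any number of fermions and any number of spin fields. It is manifestly Lorentz covariant and holds in every even dimension $D\ge4$, at every genus, and for all spin structures and chiralities. Härtl and Schlotterer had obtained such a formula for two spin fields. We also show that each correlator can be written with one product of theta functions and prime forms per Lorentz singlet, and that no shorter expansion is valid at all genera.

In $D=6$ we find that the known formula for $\langle S\dot S\ldots S\dot S\rangle$ fails at loop level from eight points on, and we correct it. In $D=10$ we perform the one-loop sum over spin structures for any number of spin fields.

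## 1 Introduction

Each space-time fermion in a Ramond–Neveu–Schwarz (RNS) amplitude comes with a spin field [2]. The individual components of spin field correlators are known on any Riemann surface from bosonization [3, 4]. An amplitude, however, calls for the correlator as a Lorentz tensor. This is usually found by matching an ansatz to components, which soon becomes impractical: eight left-handed spin fields in $D=10$ already admit 175 independent tensors.

Large classes of covariant correlators in $D=4$ were found in [5]. Härtl and Schlotterer [1] gave a formula for two spin fields and any number of fermions, valid for all even $D$ and all genera. With more spin fields, their loop results in $D=8,10$ stop at six points. They also gave tree-level families in $D=8$ and an all-genus family in $D=6$. Lee and Schlotterer [6] added an excited spin field and performed the one-loop spin structure sum, again for two spin fields.

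For arbitrarily many spin fields, the closest work is that of Donagi [7], in $D=10$ at fixed spin structure. He shows that residue Ward identities fix the Ramond tensor up to a scalar, identifies it with a geometric tensor whose weight components are determinants, and adds NS currents recursively. He credits the genus-zero determinant to Cacciatori, Grushevsky and Voronov. Older operator constructions of multi-Ramond vertices are found in [8]. To our knowledge, an expansion of the general correlator in gamma matrices, with closed theta function coefficients, has not been given.

Our main result (3.6) is such an expansion. Several of its ingredients are known. The uniqueness argument is the Ward identity argument of [7] in explicit coordinates. The Gaussian form of Clifford group elements is classical and was applied to spin fields in [9]. Sums over signs like (3.2) and (3.3), and the Gaussian form of conformal blocks, are familiar from the Ising model [10].

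Section 2 fixes conventions. Section 3 states and proves the general formula, and section 4 reduces it to minimal sets of tensors. Sections 5 and 6 treat $D=6$ and $D=10$. Two appendices contain the determinant calculations.

## 2 Review

### 2.1 Gamma matrices for many spin fields

Let $D=2n\geq4$. As in [1], $\{\Gamma^\mu,\Gamma^\nu\}=-2\eta^{\mu\nu}$ and $\mathcal C^{-1}\Gamma^\mu\mathcal C=-(\Gamma^\mu)^t$. We group the $2N\ge2$ spin fields into pairs, in any way, and write

$$
\Big\langle\prod_{k=1}^m\psi^{\mu_k}(z_k)\prod_{i=1}^N S_{A_i}(x_i)S_{B_i}(y_i)\Big\rangle=\big(M^{\mu_1\ldots\mu_m}\,\mathcal C^{\otimes N}\big)_{A_1\ldots A_N,\,B_1\ldots B_N}.\tag{2.1}
$$

Here $M$ acts on $N$ copies of the Dirac module $\mathbb S$. With the chirality matrix $\Gamma_*$, set

$$
\Gamma_i^\mu=\Gamma_*^{\otimes(i-1)}\otimes\Gamma^\mu\otimes1^{\otimes(N-i)},\qquad \widehat M=\Gamma_*^{\otimes N}M\,\Gamma_*^{\otimes N}.\tag{2.2}
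$$

In a null basis with $\eta^{+r,-r'}=\delta^{rr'}$, $r=1,\ldots,n$, we write $\Gamma_i^{+r}=\sqrt2\,b^\dagger_{ir}$ and $\Gamma_i^{-r}=-\sqrt2\,b_{ir}$. Then $\mathbb S^{\otimes N}$ is a fermionic Fock space. Its vacuum $|0\rangle$ has $\Gamma_*=1$ in every factor.

Introduce Grassmann variables $\xi_i^\mu$, and let $[\![\,\cdot\,]\!]$ replace a product of them by the antisymmetrized product of the $\Gamma_i^\mu$. For lists $I_i$ of vector indices,

$$
[\![\xi_1^{I_1}\cdots\xi_N^{I_N}]\!]=\bigotimes_{i=1}^N\Gamma^{I_i}\,\Gamma_*^{|I_{i+1}|+\ldots+|I_N|}.\tag{2.3}
$$

Every operator on $\mathbb S^{\otimes N}$ is $[\![F]\!]$ for a unique $F$. With $\partial_i^\mu\xi_j^\nu=\delta_{ij}\eta^{\mu\nu}$, the Clifford relation becomes

$$
\Gamma_i^\mu[\![F]\!]=[\![(\xi_i^\mu-\partial_i^\mu)F]\!],\qquad\widehat{[\![F]\!]}\,\Gamma_i^\mu=[\![(\xi_i^\mu+\partial_i^\mu)F]\!].\tag{2.4}
$$

### 2.2 Spin systems and theta functions

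Let $E$ be the prime form at genus $g$. Let $\Theta=\Theta_s$ be the theta function of the spin structure $s=(\vec a,\vec b)$, with parity $\wp=\pm1$. Inside theta functions, points stand for their Abel images. At $g=0$ one has $\Theta=1$ and $E(z,w)=z-w$.

For fields of weights $q_k\in(\frac12\mathbb Z)^n$ at points $u_k$, with $\sum q_k=0$, the component of the correlator is, up to a constant phase [4],

$$
\mathfrak m_q=\prod_{r=1}^n\Theta(a_r)\prod_{k<l}E(u_k,u_l)^{q_k\cdot q_l},\qquad a_r=\sum_kq_k^ru_k.\tag{2.5}
$$

We omit the factor $\Theta(0)^{-n}$ of [1], so that odd spin structures are included.

We use Fay's identity [11],

$$
\det_{k,l}\frac{\Theta(\zeta+u_k-v_l)}{\Theta(\zeta)E(u_k,v_l)}=\frac{\Theta(\zeta+\sum u_k-\sum v_k)}{\Theta(\zeta)}\,\frac{\prod_{k<l}E(u_k,u_l)E(v_l,v_k)}{\prod_{k,l}E(u_k,v_l)},\tag{2.6}
$$

and Riemann's identity [12],

$$
\sum_{s'}\langle s|s'\rangle\prod_{k=1}^4\Theta_{s'}(\zeta_k)=2^g\prod_{k=1}^4\Theta_s(\zeta_k'),\qquad\langle s|s'\rangle=(-1)^{\vec a\cdot\vec b'+\vec b\cdot\vec a'}.\tag{2.7}
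$$

The $\zeta'_k$ are the four combinations $\frac12(\zeta_1\pm\zeta_2\pm\zeta_3\pm\zeta_4)$ with an even number of minus signs.

### 2.3 The defining properties

Set

$$
E_i=E(x_i,y_i),\qquad R_i(z)=\Big(\frac{E(z,x_i)}{E(z,y_i)}\Big)^{1/2},\qquad c_{ij}=\frac{E(x_i,x_j)E(y_i,y_j)}{E(x_i,y_j)E(y_i,x_j)}.\tag{2.8}
$$

To fix branches, start with each $y_i$ near $x_i$. Choose $E_i^{1/4}$, take $c_{ij}^{1/4}\approx1$, and take $R_i\approx1$ away from the $i$-th pair. Then continue analytically. This gives $c_{ij}^{1/2}=R_j(x_i)/R_j(y_i)$. The local square roots at $x_i$ and $y_i$ are defined by

$$
R_i(z)\simeq E_i^{-1/2}(z-x_i)^{1/2},\qquad R_i(z)\simeq-E_i^{1/2}(y_i-z)^{-1/2}.\tag{2.9}
$$

Further let $R=\prod_iR_i$, $e=\frac12\sum_i(x_i-y_i)$ and

$$
W=\Theta(e)\prod_iE_i^{-1/4}\prod_{i<j}c_{ij}^{1/4},\qquad\sigma(z,w)=\frac{\Theta(e+z-w)}{\Theta(e)E(z,w)}.\tag{2.10}
$$

Moving $x_1$ around the cycles takes $\Theta_s(e)$ through all spin structures, and these theta functions have no common zero. Hence $\Theta(e)\ne0$ at generic positions. We work there and extend by continuity.

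The operator products and (2.5) give the correlators the following properties.

**(P1)** $M$ is antisymmetric under exchange of the pairs $(z_k,\mu_k)$.

**(P2)** As a function of $z_1$, $M/R(z_1)$ is a meromorphic half-differential with the multipliers of $\sigma(z_1,w)$. The only singular terms of $M^{\mu_1\ldots\mu_m}$ are

$$
\frac{(-1)^k\eta^{\mu_1\mu_k}M^{(1k)}}{z_1-z_k},\qquad\frac{\Gamma_i^{\mu_1}M^{(1)}}{\sqrt2\,(z_1-x_i)^{1/2}},\qquad\frac{\widehat{M^{(1)}}\,\Gamma_i^{\mu_1}}{\sqrt2\,(y_i-z_1)^{1/2}},\tag{2.11}
$$

where the superscripts in parentheses list the omitted fermions.

**(P3)** Without fermions, $\langle0|M|0\rangle=W^n$. This is (2.5) with all charges $+\frac12$ at the $x_i$ and $-\frac12$ at the $y_i$.

The factors $\Gamma_*$ in (2.11) are the cocycle that makes zero modes at different punctures anticommute. Other choices of cocycle or roots multiply each chirality sector by a constant phase. Comparisons with [1] are understood up to this phase.

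## 3 Universal correlators: Any number of spin fields

### 3.1 Building blocks

Choose signs $p_1,\ldots,p_N$ with $\prod p_i=\wp$. Let $\Pi$ act as $\Gamma_*$ on the factors with $p_i=-1$ and as the identity on the others. For $\epsilon\in\{\pm1\}^N$ define

$$
e_\epsilon=\tfrac12\sum_i\epsilon_i(x_i-y_i),\qquad\kappa_\epsilon=\prod_{i:\,\epsilon_i=-1}p_i\;\prod_iE_i^{-1/4}\prod_{i<j}c_{ij}^{\epsilon_i\epsilon_j/4}.\tag{3.1}
$$

All correlators are built from four functions, none of which depends on $D$:

$$
Z=2^{-N}\sum_\epsilon\kappa_\epsilon\,\Theta(e_\epsilon),\tag{3.2}
$$

$$
K(z,w)=\frac{1}{2^NZ\,E(z,w)}\sum_\epsilon\kappa_\epsilon\,\Theta(e_\epsilon+z-w)\prod_k\Big(\frac{R_k(z)}{R_k(w)}\Big)^{\epsilon_k},\tag{3.3}
$$

$$
h_j(z)=\frac{E_j^{1/2}R_j(z)}{2^{N-1}Z\,E(z,x_j)}\sum_{\epsilon:\,\epsilon_j=1}\kappa_\epsilon\,\Theta(e_\epsilon+z-x_j)\prod_{k\ne j}\Big(\frac{R_k(z)}{R_k(x_j)}\Big)^{\epsilon_k},\tag{3.4}
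$$

$$
\Lambda_{ij}=-\frac{E_i^{1/2}E_j^{1/2}R_i(x_j)R_j(x_i)}{2^{N-1}Z\,E(x_i,x_j)}\sum_{\epsilon:\,\epsilon_j=-\epsilon_i=1}\kappa_\epsilon\,\Theta(e_\epsilon+x_i-x_j)\prod_{k\ne i,j}\Big(\frac{R_k(x_i)}{R_k(x_j)}\Big)^{\epsilon_k}.\tag{3.5}
$$

In (3.5) $i\ne j$, and $\Lambda_{ii}=0$. Any choice of the $p_i$ with $Z\neq0$ may be used. One exists, because the sum of $Z$ over all allowed choices is $W$. If $\Theta(0)\ne0$, one can take all $p_i=1$ at generic positions.

### 3.2 The general formula

For all $m$, $N$, $D$, $g$ and $s$, the correlator (2.1) is given by

$$
\boxed{\begin{aligned}
M^{\mu_1\ldots\mu_m}&=Z^{D/2}\;\Big[\!\!\Big[\,H^{\mu_1\ldots\mu_m}\,\exp\Big(\sum_{i<j}\Lambda_{ij}\,\xi_i\cdot\xi_j\Big)\Big]\!\!\Big]\;\Pi,\\
H^{\mu_1\ldots\mu_m}&=\sum_\pi\operatorname{sgn}(\pi)\prod_{(k<l)\in\pi}\eta^{\mu_k\mu_l}K(z_k,z_l)\prod_{k\text{ unpaired}}\ \sum_{j=1}^N\frac{h_j(z_k)}{\sqrt2}\,\xi_j^{\mu_k}.
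\end{aligned}}\tag{3.6}
$$

The sum runs over all partial pairings $\pi$ of $\{1,\ldots,m\}$, and the last product is taken in increasing order. The sign is that of the permutation which lists the pairs first and then the unpaired labels.

The exponential terminates, so (3.6) is a finite sum over graphs:

- A pair of spin fields is a vertex. With $k$ legs it carries $(\Gamma^{\lambda_1\ldots\lambda_k}\mathcal C)_{A_iB_i}$, with signs given by (2.3) and $\Pi$.
- A bundle of $k$ lines between pairs $i<j$ contracts $k$ indices and has weight $\Lambda_{ij}^k/k!$.
- A fermion is joined either to a pair, with weight $h_j/\sqrt2$, or to another fermion, with weight $K$.

For Weyl spin fields, the chiralities decide whether each vertex has an even or an odd number of legs.

### 3.3 Proof

We show that (P1)–(P3) have at most one solution, and then that (3.6) is a solution. Define

$$
\alpha_i=E_i^{1/2}\prod_{k\ne i}R_k(x_i)^{-1},\qquad\beta_j=E_j^{1/2}\prod_{k\ne j}R_k(y_j),\tag{3.7}
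$$

$$
\begin{aligned}
G(z,w)&=\frac{R(z)}{R(w)}\sigma(z,w),&f_i(z)&=\alpha_iR(z)\,\sigma(z,x_i),\\
\tilde f_j(w)&=-\frac{\beta_j}{R(w)}\sigma(y_j,w),\qquad&O_{ij}&=-\alpha_i\beta_j\,\sigma(y_j,x_i).
\end{aligned}\tag{3.8}
$$

By (2.9), $G(z,w)$ vanishes at $z=x_k$, where $f_i$ has the singular term $\delta_{ik}(z-x_k)^{-1/2}$. At $z=y_j$, the coefficients of $(y_j-z)^{-1/2}$ in $G$ and $f_i$ are $\tilde f_j(w)$ and $O_{ij}$.

Appendix A shows that **the $N\times N$ matrix $O$ is orthogonal**. It also shows that, with $P=\operatorname{diag}(p_i)$ and $U=OP$,

$$
Z=W\det\frac{1+U}2,\quad\Lambda=\frac{1-U}{1+U},\quad h=(1+\Lambda)f,\quad K(z,w)=G(z,w)-\tfrac12f(z)^th(w).\tag{3.9}
$$

Finally, it shows that $K$ and $\Lambda$ are antisymmetric and that

$$
\begin{aligned}
z\to x_i:&\quad(z-x_i)^{1/2}h_j(z)\to(1-\Lambda)_{ij},&(z-x_i)^{1/2}K(z,w)&\to-\tfrac12h_i(w),\\
z\to y_i:&\quad(y_i-z)^{1/2}h_j(z)\to p_i(1+\Lambda)_{ij},\quad&(y_i-z)^{1/2}K(z,w)&\to\tfrac12p_ih_i(w).
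\end{aligned}\tag{3.10}
$$

**Uniqueness.** Property (P2) implies

$$
M^{\mu_1\ldots\mu_m}=\frac1{\sqrt2}\sum_if_i(z_1)\Gamma_i^{\mu_1}M^{(1)}+\sum_{k\ge2}(-1)^k\eta^{\mu_1\mu_k}G(z_1,z_k)M^{(1k)}.\tag{3.11}
$$

Indeed, the difference of the two sides, divided by $R(z_1)$, is holomorphic and has the multipliers of $\sigma$. Since $\Theta(e)\ne0$, it is zero by Riemann's vanishing theorem. So everything is determined by the correlator $M$ without fermions.

Taking $m=1$ and $z_1\to y_j$ in (3.11) gives $\sum_iO_{ij}\Gamma_i^\mu M=\widehat M\Gamma_j^\mu$. Let $\rho(O)$ be the Fock space operator that fixes $|0\rangle$ and sends $b^\dagger_{jr}$ to $\sum_iO_{ij}b^\dagger_{ir}$. It is even, and orthogonality gives $\rho(O)\Gamma_j^\mu=\sum_iO_{ij}\Gamma_i^\mu\rho(O)$. Hence $X=\rho(O)^{-1}M$ obeys $\Gamma_j^\mu X=\widehat X\Gamma_j^\mu$. By (2.4) $X$ is a scalar, and (P3) yields

$$
M=W^n\rho(O).\tag{3.12}
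$$

**Verification of (P1) and (P2).** Antisymmetry of (3.6) follows from that of $K$. By (3.9), $K$ and $h_j$ have the required multipliers. Apart from the spin field positions, their only singularity is the pole of $K$ at $z=w$, with residue one.

The definition of $H$ gives

$$
\begin{aligned}
H^{\mu_1\ldots\mu_m}&=\frac1{\sqrt2}\sum_jh_j(z_1)\xi_j^{\mu_1}H^{(1)}+\sum_{k\geq2}(-1)^k\eta^{\mu_1\mu_k}K(z_1,z_k)H^{(1k)},\\
\partial_i^{\mu_1}H^{(1)}&=\frac1{\sqrt2}\sum_{k\geq2}(-1)^k\eta^{\mu_1\mu_k}h_i(z_k)H^{(1k)}.
\end{aligned}\tag{3.13}
$$

The first line gives the correct pole at $z_1=z_k$. Let $\mathcal E$ be the exponential in (3.6), so that $\partial_i\mathcal E=(\Lambda\xi)_i\mathcal E$. Inserting (3.10) into (3.13), the singular coefficients of $H\mathcal E$ are

$$
\begin{aligned}
\text{at }x_i:&\quad\tfrac1{\sqrt2}\big[(\xi-\Lambda\xi-\partial)_i^{\mu_1}H^{(1)}\big]\mathcal E=\tfrac1{\sqrt2}(\xi-\partial)_i^{\mu_1}\big(H^{(1)}\mathcal E\big),\\
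\text{at }y_i:&\quad\tfrac{p_i}{\sqrt2}\big[(\xi+\Lambda\xi+\partial)_i^{\mu_1}H^{(1)}\big]\mathcal E=\tfrac{p_i}{\sqrt2}(\xi+\partial)_i^{\mu_1}\big(H^{(1)}\mathcal E\big).
\end{aligned}
$$

By (2.4) and $\Pi\Gamma_i=p_i\Gamma_i\Pi$, these are the last two terms of (2.11).

**Verification of (P3).** In the null basis, $\mathcal E=\prod_r\exp\sum_{i,j}\Lambda_{ij}\xi_i^{+r}\xi_j^{-r}$. In each plane $r$, only the monomials $\prod_{i\in I}\xi_i^{+r}\xi_i^{-r}$ have a vacuum expectation value. This value is one, and the coefficient of the monomial is the principal minor $\det\Lambda_{II}$. Therefore $\langle0|[\![\mathcal E]\!]|0\rangle=\det(1+\Lambda)^n$. By (3.9), $Z\det(1+\Lambda)=W$, which completes the proof.

Appendix B shows that all components of this solution are the products (2.5). In particular, the apparent poles of (3.6) at $Z=0$ cancel.

### 3.4 Two spin fields and excited spin fields

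For $N=1$ and even $s$ we have $\Lambda=0$, $Z=E_1^{-1/4}\Theta(e)$ and

$$
h(z)=\Big(\frac{E(x,y)}{E(z,x)E(z,y)}\Big)^{1/2}\frac{\Theta(z-\frac x2-\frac y2)}{\Theta(e)}.
$$

Rewrite the antisymmetrized gamma products as ordered ones, using $\Gamma^{\mu\nu}=\Gamma^\mu\Gamma^\nu+\eta^{\mu\nu}$ and Wick's theorem. The contraction $K$ then becomes $K+\frac12hh=G$, and (3.6) becomes the general formula in section 3.2 of [1].

Excited spin fields are created by the modes $\oint\frac{dz}{2\pi i}(z-x_i)^{-k-1/2}\psi^\mu(z)$, and likewise at $y_i$. The fermion positions enter (3.6) only through $K$ and $h_j$. The formula therefore covers any number of excited spin fields, once these functions are replaced by their Laurent coefficients, taken with nested contours.

## 4 Minimal sets of Lorentz tensors

The tensors in (3.6) obey linear relations that depend on $D$. We now give two expansions in independent tensors.

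### 4.1 Spin fields only

Skew Howe duality [13] states that, under $\mathrm{Spin}(2n)\times O(N)$,

$$
\mathbb S^{\otimes N}=\bigoplus_\lambda V_\lambda\otimes[\lambda].
$$

Here $\lambda$ runs over Young diagrams with at most $n$ columns, whose column lengths obey $\lambda_1'+\lambda_2'\le N$. The module $[\lambda]$ is the corresponding irreducible of $O(N)$, and $V_\lambda$ has highest weight $(\frac N2-\lambda_n',\ldots,\frac N2-\lambda_1')$.

By Schur's lemma, the operators $T^\lambda_{kl}=1\otimes|k\rangle\langle l|$ form a basis of Lorentz invariant tensors. Equation (3.12) becomes

$$
\boxed{M=W^{D/2}\sum_\lambda\sum_{k,l}\mathcal D^\lambda_{kl}(O)\,T^\lambda_{kl},}\tag{4.1}
$$

where $\mathcal D^\lambda$ is the representation matrix of $[\lambda]$. The dimension enters the coefficients only through the power of $W$ and the bound on the number of columns. The chirality matrices are the images under $\rho$ of the coordinate reflections.

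**Four spin fields.** For $N=2$ and even $s$, $O$ is a rotation by an angle $\phi$, and $\Lambda_{12}=-\tan\frac\phi2$. Label $x_1,y_1,x_2,y_2$ as $z_1,\ldots,z_4$, and write $E_{kl}=E(z_k,z_l)$ and $\Theta_{12|34}=\Theta(\frac12(z_1+z_2-z_3-z_4))$. Then

$$
W\,(1,\cos\phi,\sin\phi)=\frac{\big(\sqrt{E_{13}E_{24}}\,\Theta_{13|24},\ \sqrt{E_{14}E_{23}}\,\Theta_{14|23},\ \sqrt{E_{12}E_{34}}\,\Theta_{12|34}\big)}{\prod_{k<l}E_{kl}^{1/4}}.
$$

For $\langle S_\alpha S_\beta S_\gamma S_\delta\rangle$ in $D=10$, (4.1) reads $W^5(T_{120}\sin2\phi+T_{10}\sin4\phi)$. The tensor $T_{120}$ is antisymmetric in $\alpha,\gamma$, and $T_{10}$ is symmetric.

Let $T=(\gamma^\mu C)_{\alpha\beta}(\gamma_\mu C)_{\gamma\delta}$, and let $T'$ be its image under $\alpha\leftrightarrow\gamma$. The term of (3.6) linear in $\phi$ gives $2T_{120}+4T_{10}=\frac12T$, up to an overall sign. The correlator is therefore

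$$
\tfrac12W^5\sin\phi\cos\phi\,\big(T\cos^2\phi-T'\sin^2\phi\big),
$$

which is the first formula in section 6 of [1].

**Six spin fields.** For $N=3$ the coefficients are the ordinary Wigner matrices of spin $\ell=0,\ldots,n$. For $\ell=0,\ldots,5$, the trivial character of the diagonal subgroup of $SO(3)$ occurs $1,0,2,1,3,2$ times. Each nontrivial character occurs $0,1,1,2,2,3$ times. Pairing the first list with itself and with the second gives $(6,4)$, $(15,10)$ and $(19,16)$ tensors in $D=6,8,10$. These agree with Table 1 of [1].

### 4.2 One term per singlet

Now allow fermions, fix the chiralities, and order the fields. Call a sequence of weights $q=(q_1,\ldots,q_{m+2N})$ a *walk* if its sum is zero and every partial sum $v$ is dominant, $v^1\ge\ldots\ge v^{n-1}\ge|v^n|$.

An invariant tensor is fixed by its components on walks, and these can be prescribed freely. This is a standard property of minuscule representations [14], and we recall the argument.

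Take a nonzero tensor of definite weight that is annihilated by all raising operators. Fix its last index to the lexicographically lowest weight that occurs. The remaining tensor is again annihilated by all raising operators, so its weight is dominant. Iterating, a nonzero invariant has a nonzero component on some walk.

On the other hand, tensoring an irreducible of highest weight $v$ with a vector or Weyl spinor gives one irreducible for each weight $q_k$ with $v+q_k$ dominant. So there are exactly as many singlets as walks.

Hence there are unique invariant tensors $T_q$ with component one on the walk $q$ and zero on all other walks, and

$$
\boxed{\langle\psi\ldots\psi\,S\ldots S\rangle=\sum_{\text{walks }q}\mathfrak m_q\,T_q.}\tag{4.2}
$$

The phase of $\mathfrak m_q$ is fixed in Appendix B and does not depend on the spin structure. The $T_q$ do not depend on the world-sheet. They follow from any basis of invariants by inverting the constant matrix of its walk components.

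### 4.3 No term can be dropped

At low genus shorter expansions can exist. For eight left-handed spin fields in $D=8$ there are 106 singlets, while Wick's theorem gives 105 terms on the sphere [1]. Formula (3.6) rules this out at large genus:

> For $g\ge\binom{N+m}2$ and $s=(\vec0,\vec0)$, the values of the correlator span all Lorentz singlets of the given chiralities as the positions and moduli vary. Every expansion in constant tensors then has at least as many terms as (4.2).

Take $P=1$. Let $\mathcal B$ be the antisymmetric matrix of size $m+N$ with blocks $K(z_k,z_l)$, $\frac12h_j(z_k)$ and $-\frac12\Lambda_{ij}$. We first show that its values contain an open set.

Pinch all handles, leaving a sphere with pairs of points $u_a,v_a$ identified, and put $t_a=e^{i\pi\Omega_{aa}}$. In Schottky coordinates all quantities are holomorphic in $t$. Up to terms of order $t^2$ [11], $E(z,w)=z-w$ and

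$$
\Theta(\zeta)=1+\sum_at_a\big(e^{2\pi i\zeta_a}+e^{-2\pi i\zeta_a}\big),\qquad e^{2\pi i\int_w^z\omega_a}=\frac{(z-u_a)(w-v_a)}{(z-v_a)(w-u_a)}.
$$

Let $\delta=\partial/\partial t_a$ at $t=0$, and write $u,v$ for $u_a,v_a$. Since $e^{2\pi ie_a}=R(u)/R(v)$, substitution into (3.8) gives

$$
\delta G(z,w)=(v-u)\big[G(z,v)G(u,w)-G(z,u)G(v,w)\big].\tag{4.3}
$$

The variations of $f$, $\tilde f$ and $O$ are limits of (4.3). Insert them into $K=G-\tilde f(w)^t(1+O)^{-1}f(z)$, which is (A.1). The result factorizes and gives (4.3) with $G$ replaced by $K$. By (3.10),

$$
\delta\mathcal B=(v-u)\,\chi(u)\wedge\chi(v),\qquad\chi(u)=\big(K(z_k,u),\,-\tfrac12h_i(u)\big).
$$

The components of $\chi$ are linearly independent functions. Only $K(z_k,u)$ has a pole at $z_k$, and the $h_i$ are independent because $1-\Lambda$ is invertible. So the bivectors $\chi(u)\wedge\chi(v)$ span all antisymmetric matrices. With $g\ge\binom{N+m}2$ suitably placed handles, $t\mapsto\mathcal B$ is a submersion at $t=0$, and hence also at nearby smooth surfaces.

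The entries of $\mathcal B$ above the diagonal are thus independent variables. In $M/Z^n$, each monomial in them multiplies a single graph tensor. Every graph tensor therefore lies in the span of the values of $M$.

By the first fundamental theorem of invariant theory [15], the graph tensors span all $O(D)$ invariants. An $SO(D)$ invariant that is odd under reflections becomes an $O(D)$ invariant when multiplied by $\Gamma_*$ in the first factor. For fixed chiralities this multiplication is a sign. This proves the claim.

## 5 Eight and more spin fields in $D=6$

For $\langle\prod_iS_{\alpha_i}(x_i)S^{\dot\beta_i}(y_i)\rangle$ in six dimensions, section 4.2 of [1] gives the expression

$$
F_s=\Theta_s(e)^{3-N}\bigg(\frac{\prod_{i,j}E(x_i,y_j)}{\prod_{i<j}E(x_i,x_j)E(y_i,y_j)}\bigg)^{1/4}\sum_{\tau\in S_N}\operatorname{sgn}(\tau)\prod_i\frac{C_{\alpha_i}{}^{\dot\beta_{\tau(i)}}\,\Theta_s(e-x_i+y_{\tau(i)})}{E(x_i,y_{\tau(i)})}.\tag{5.1}
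$$

The printed formula has the exponent $N-3$ and one integral reversed. We have read it so that it reproduces the cases $N=2,3$ listed in [1].

Number the left-handed weights $\frac12(+++)$, $\frac12(+--)$, $\frac12(-+-)$, $\frac12(--+)$ by $k=1,\ldots,4$. In a given component, let $d_k$ be the sum of the $x_i$ carrying weight $k$, minus the sum of the $y_j$ carrying its negative. Then $\sum d_k=2e$.

The permutation sum in (5.1) factorizes into four determinants. By (2.6) they produce the prime forms of (2.5). The theta factors, however, are

$$
\frac{\prod_{k=1}^4\Theta_s(e-d_k)}{\Theta_s(e)}\quad\text{in (5.1)},\qquad\prod_{r=1}^3\Theta_s(d_1+d_{r+1}-e)\quad\text{in (2.5)}.\tag{5.2}
$$

For even $s$ these agree when some $d_k$ vanishes, which always happens for $N\le3$. For $N\ge4$ all four weights can occur. On the torus with all $d_k=d$, the two expressions become $\theta_3(d)^4/\theta_3(2d)$ and $\theta_3(0)^3$. The first has poles and the second is constant, so (5.1) fails.

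Riemann's identity (2.7) with $\zeta_k=d_k-e$ relates the two expressions in (5.2). The correct formula, for all $N$, $g$ and $s$, is

$$
\boxed{\Big\langle\prod_{i=1}^NS_{\alpha_i}(x_i)S^{\dot\beta_i}(y_i)\Big\rangle_s=\frac1{2^g\,\Theta_s(-e)}\sum_{s'}\langle s|s'\rangle\,\Theta_{s'}(e)\,F_{s'}.}\tag{5.3}
$$

By (2.7) and Appendix B, corresponding components of the two sides differ at most by constant phases. These come from orderings and roots of prime forms only. They can be evaluated with all points in a small disc, so they equal their genus-zero values. At genus zero (5.3) reduces to (5.1), which is correct there: it is the correlator of four free complex fermions with the $U(1)$ factor divided out, and this realizes $SU(4)_1=SO(6)_1$. Hence the relative phases agree.

## 6 One-loop spin structure sums in $D=10$

Place $N$ fermion vertices in picture $-\frac12$ at the $x_i$, another $N$ in picture $+\frac12$ at the $y_i$, and all bosons in picture zero. The superghost correlator is then proportional to $1/W$. With the GSO signs of [6], the required sum is $\sum_{\nu=1}^4(-1)^{\nu+1}M_\nu/\theta_\nu(e)$.

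In (4.2), the spin structure enters each term only through five theta functions. We cancel the denominator with an addition formula, a device used in [16]. As functions of $\zeta$, the three products

$$
\theta_1(\zeta+a_4)\theta_1(\zeta+a_5),\qquad\theta_1(\zeta\pm e)\theta_1(\zeta+a_4+a_5\mp e)
$$

lie in one two-dimensional space of theta functions. Fix their linear relation at $\zeta=\pm e$, and then set $\zeta$ to a half-period. This gives

$$
\frac{\theta_\nu(a_4)\theta_\nu(a_5)}{\theta_\nu(e)}=\sum_\pm\pm\frac{\theta_1(a_4\pm e)\theta_1(a_5\pm e)}{\theta_1(2e)\theta_1(a_4+a_5)}\,\theta_\nu\big(\pm(a_4+a_5)-e\big).\tag{6.1}
$$

Now (2.7) applies. Define

$$
\mathcal R(a,b,c,d)=2\,\theta_1\big(\tfrac{a+b+c+d}2\big)\theta_1\big(\tfrac{a+b-c-d}2\big)\theta_1\big(\tfrac{a-b+c-d}2\big)\theta_1\big(\tfrac{a-b-c+d}2\big).
$$

For any number of fermions and spin fields we obtain

$$
\boxed{\begin{aligned}
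\sum_{\nu=1}^4(-1)^{\nu+1}&\frac{\langle\psi\ldots\psi\,S\ldots S\rangle_\nu}{\theta_\nu(e)}=\sum_{\text{walks }q}T_q\prod_{k<l}E(u_k,u_l)^{q_k\cdot q_l}\\
&\times\sum_\pm\pm\frac{\theta_1(a_4\pm e)\theta_1(a_5\pm e)}{\theta_1(2e)\theta_1(a_4+a_5)}\,\mathcal R\big(a_1,a_2,a_3,\pm(a_4+a_5)-e\big),
\end{aligned}}\tag{6.2}
$$

with $a_r$ as in (2.5) and phases as in (4.2). If $a_4+a_5$ vanishes identically for some walk, use another pair of planes. One exists because no $a_r$ vanishes identically.

Each singlet thus contributes at most two products. The currents $\psi^\mu\psi^\nu$ and the excited spin fields in the vertex operators follow by contour integration, which commutes with the sum over $\nu$.

## 7 Conclusions

Equation (3.6) gives every correlator of RNS fermions and spin fields in covariant form, with no ansatz and no Fierz rearrangement. The world-sheet enters through four functions that are the same in all dimensions. The expansions (4.1) and (4.2) remove all relations among the tensors, and section 4.3 shows that no formula valid at all genera has fewer terms than (4.2).

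Some questions remain open. The tensors $T_q$ in (4.2) and (6.2) are defined by a finite matrix inversion, and we have no closed gamma matrix expression for them. We do not claim that the genus bound in section 4.3 is optimal. Spin structure sums at $g\ge2$ and the integrals over moduli are not treated here.

## Appendix A: Identities for the building blocks

**Orthogonality.** Along the cycle $B_a$, $R^2$ is multiplied by $e^{4\pi ie_a}$ and $\sigma$ by $\pm e^{-2\pi ie_a}$. Along $A_a$, $R^2$ is invariant and $\sigma$ changes at most by a sign. Hence $f_i(z)f_k(z)$ and $f_i(z)G(z,w)$ are single-valued one-forms in $z$. Their residue sums vanish, which gives

$$
OO^t=1,\qquad f(w)=O\tilde f(w).
$$

**Limits.** For now, take (3.9) as the definition of $Z,\Lambda,h,K$. Put $Q=(1+U)^{-1}$. Orthogonality gives $Q^t=UQ=1-Q$. Therefore $\Lambda=2Q-1$ is antisymmetric, $h=2Qf$, and

$$
K(z,w)=G(z,w)-f(z)^tQf(w)=G(z,w)-\tilde f(w)^tPQf(z).\tag{A.1}
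$$

The limits (3.10) at $x_i$ follow directly. At $y_i$, the coefficient of $h_j$ is $(O^t(1-\Lambda))_{ij}$ and that of $K$ is $(O^t(1-Q)f(w))_i$. Since $O^t(1-Q)=PQ$, these are the values stated in (3.10).

**Theta function form.** By (A.1),

$$
\det(1+U)\,K(z,w)=\det\begin{pmatrix}1+OP&f(z)\\ \tilde f(w)^tP&G(z,w)\end{pmatrix}.\tag{A.2}
$$

Expand both determinants in principal minors, labelled by $I=\{i:\epsilon_i=-1\}$. By (3.8), each minor is a determinant of the kernel $\sigma$ with rescaled rows and columns. Using (2.6) and $\alpha_i\beta_i=E_i\prod_{k\ne i}c_{ik}^{-1/2}$, we find

$$
\det O_{II}=\frac{\Theta(e_\epsilon)}{\Theta(e)}\prod_{i\in I,\,k\notin I}c_{ik}^{-1/2},\qquad\text{so}\qquad W\det U_{II}=\kappa_\epsilon\Theta(e_\epsilon).
$$

Summing over $I$ gives (3.2). The full set $I$ gives $\det O=\wp$.

By (2.6) again, adding the last row and column of (A.2) multiplies this minor by

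$$
\frac{\Theta(e_\epsilon+z-w)}{\Theta(e_\epsilon)E(z,w)}\,\frac{R(z)}{R(w)}\prod_{i\in I}\frac{R_i(w)^2}{R_i(z)^2}.
$$

Summing over $I$ gives (3.3). Since $\kappa_{-\epsilon}=\wp\kappa_\epsilon$, the substitution $\epsilon\to-\epsilon$ shows that $K$ is antisymmetric.

Finally, (3.10) gives

$$
h_j(z)=2\lim_{w\to x_j}(w-x_j)^{1/2}K(z,w),\qquad\Lambda_{ij}=-\lim_{z\to x_i}(z-x_i)^{1/2}h_j(z)\quad(i\ne j).
$$

The first limit selects $\epsilon_j=1$ and the second selects $\epsilon_i=-1$. With (2.9) they yield (3.4) and (3.5).

## Appendix B: Components in the weight basis

Oscillators and fermions of different planes anticommute and do not contract. By (3.11) and (3.12), a component of $M$ is therefore a product of $n$ one-plane components, times the sign from sorting by plane.

In one plane, let $|J\rangle=b^\dagger_{j_1}b^\dagger_{j_2}\cdots|0\rangle$ with increasing labels, and let $\langle I|$ denote the dual basis. Order the fermions as $\psi^+(z_1)\cdots\psi^+(z_p)\,\psi^-(w_1)\cdots\psi^-(w_\ell)$. The component vanishes unless $|I|+\ell=|J|+p$, and then

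$$
\langle I|M|J\rangle=(-1)^{\ell|J|+\ell(\ell-1)/2}\;W\det\begin{pmatrix}f_i(z_k)&O_{ij}\\ G(z_k,w_l)&\tilde f_j(w_l)\end{pmatrix},\qquad i\in I,\ j\in J.\tag{B.1}
$$

For $p=\ell=0$ this follows from the definition of $\rho(O)$. For $p=0$, use $\sum_if_ib_i\,\rho(O)=\rho(O)\sum_j\tilde f_jb_j$ in (3.11); this gives the expansion of (B.1) along its last $\ell$ rows. For $p>0$, (3.11) is the expansion along the first column, so (B.1) follows by induction.

Write the charges in this plane as $q=q^0+q'$. Here $q^0$ is $+\frac12$ at all $x_i$, $-\frac12$ at all $y_j$, and zero at the fermions. The shift $q'$ is $+1$ at the points labelling columns of (B.1), $-1$ at those labelling rows, and zero elsewhere.

The exponent of $E(u,v)$ in (B.1) has three contributions. The factor $W$ gives $q^0_uq^0_v$. The row and column factors in (3.8) give $q^0_uq'_v+q'_uq^0_v$. Fay's identity gives $q'_uq'_v$. The total is $q_uq_v$, and the theta factor is $\Theta(e+\sum q'_uu)=\Theta(\sum q_uu)$.

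The product over planes is therefore (2.5). Its phase is fixed by (B.1) and does not involve the spin structure.
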